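\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\title{Gradient blow-up at prescribed boundary points for a Hamilton-Jacobi equation with $p$-Laplacian diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for $u_t=\Delta_pu+|\nabla u|^q$, with $q>p\ge2$, in a smooth bounded domain of $\R^n$, $n\ge2$. We prove that every nonempty finite subset of the boundary is the gradient blow-up set of some solution. No symmetry, convexity or curvature condition is needed, and zero boundary data are allowed. We find the blow-up rate and the space-time profile of these solutions, and show that single-point blow-up occurs for an open set of initial data. Earlier constructions concerned special points of symmetric planar domains and, for $p>2$, solutions with nonvanishing gradient.
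\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem and main result}

This paper deals with the location of the singularities of the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t=\Delta_pu+|\nabla u|^q,\quad& X\in\Omega,\ t>0,\\
u=g,&X\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0,&X\in\Omega,
\end{array}\right.
\end{equation}
where $\Delta_pu=\nabla\cdot(|\nabla u|^{p-2}\nabla u)$. Our standing assumptions are
\begin{equation}\label{H}
q>p\ge2,\quad n\ge2,\quad \Omega\subset\R^n\text{ is a bounded }C^{2+\vartheta}\text{ domain},\quad g\in C^{2+\vartheta}(\overline\Omega),
\end{equation}
for some $\vartheta\in(0,1)$. We write $d$ for the distance to $\partial\Omega$, counted negatively outside $\Omega$.

Solutions stay bounded, but their gradient may blow up at a finite time $T=T_{max}(u_0)$. The gradient blow-up set $GBUS(u_0)$ consists of the points $X\in\overline\Omega$ such that $\nabla u$ is unbounded in every neighborhood of $(X,T)$. It is contained in $\partial\Omega$ \cite{A,SZ}.

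The known examples in which this set is a single point are planar and symmetric. For $p=2$, Li and Souplet \cite{LS} treated disks and locally flat domains. Esteve \cite{E} allowed nonconstant curvature, under geometric conditions which cover ellipses, and asked whether single-point blow-up can occur at a point which is not a local minimum of the curvature. For $p>2$, Attouchi and Souplet \cite{AS} treated locally flat domains with $g=\mu X_2$ and $\mu>0$ small. These boundary data keep $\nabla u$ away from zero, and the degenerate case $\mu=0$ was left open.

Finer descriptions of the singularity in several dimensions are available for $p=2$. Filippucci, Pucci and Souplet \cite{FPS} found the profile in the normal direction. Porretta and Souplet \cite{PS} found the tangential profile of monotone solutions at a flat planar boundary when $q\le3$, and left the exponent for $q>3$ open. The rate $(T-t)^{-1/(q-2)}$ is proved in \cite{AS2}, in particular for time-increasing solutions in convex domains when $q<3$. The one-dimensional singularities are classified in \cite{MS}.

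Our main result removes the restrictions on the geometry, the dimension, the number of points and the degeneracy.

\begin{theor}\label{main}
Assume \eqref{H} and set $\kappa=(q-p)/(q-p+1)$. Let $a_1,\dots,a_N\in\partial\Omega$, $N\ge1$, be distinct points near which $\partial\Omega$ is $C^3$ and $g|_{\partial\Omega}$ vanishes. Let $G\in C^2(\overline\Omega)$ be equal to $g$ on $\partial\Omega$, and let $\delta>0$. Then there is $\varphi\in C_c^\infty(\Omega)$, with $0\le\varphi\le\delta$ and support in $\bigcup_iB_\delta(a_i)$, such that the solution of \eqref{P} with $u_0=G+\varphi$ has the following properties.

\smallskip
(i) $T<\infty$ and $GBUS(u_0)=\{a_1,\dots,a_N\}$.

\smallskip
(ii) There is $C>0$ such that, for $X\in\Omega$ close to $a_i$ and $t<T$ close to $T$,
\begin{equation}\label{profile}
C^{-1}\le\frac{u(X,t)}{d(X)}\Bigl(d(X)^\kappa+|X-a_i|^2+T-t\Bigr)^{\frac1{q-p}}\le C,
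\end{equation}
\begin{equation}\label{rate}
C^{-1}\le (T-t)^{\frac1{q-p}}\|\nabla u(t)\|_\infty\le C.
\end{equation}

(iii) Suppose $N=1$. If $\tilde u_0\in C^2(\overline\Omega)$, $\tilde u_0=g$ on $\partial\Omega$ and $\|\tilde u_0-u_0\|_{C^2}\le1$, then $T_{max}(\tilde u_0)<\infty$ and $GBUS(\tilde u_0)$ is a single point.
\end{theor}

The choice $g=G=0$ answers the questions of \cite{AS} and \cite{E} recalled above. The choice $g=G=\mu X_2$ gives single-point blow-up in the setting of \cite{AS} for every $\mu\ge0$. By \eqref{profile}, the final tangential profile of our solutions is $|X-a_i|^{-2/(q-p)}$ for all $q>p$, so the exponent of \cite{PS} also occurs for $p=2$, $q>3$.

The theorem is a construction. It does not describe all blowing-up solutions, nor all the monotone ones considered in \cite{AS,PS}. We do not determine which infinite sets are gradient blow-up sets.

Section 2 collects regularity results and Section 3 provides barriers. Section 4 contains the local analysis of a singular point. In Sections 5 and 6 we construct and study a finite-dimensional family of solutions, and the theorem is proved in Section 7. A linear estimate is postponed to the Appendix.

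\subsection{Outline of proof}

We do not use the auxiliary functions of \cite{LS,AS,E}. Instead we work near the singular steady state $U(d)=c\,d^\kappa$. Writing $u\approx U(d)+w$ leads to a linear equation of Bessel type for $w$, which needs no boundary condition. Blow-up occurs where the trace of $w$ reaches zero.

\smallskip
(a) \emph{Control of the boundary layer} (Lemma \ref{layer}). Bounds on $u$ at a small distance from $\partial\Omega$ extend down to $\partial\Omega$. This sharpens, in our regime, the nondegeneracy lemmas of \cite{LS,AS}. It requires no lower bound on $|\nabla u|$.

\smallskip
(b) \emph{Second order expansion} (Proposition \ref{expansion}). At a singular point, $w$ has a quadratic Taylor polynomial. If its tangential part is negative definite, the point is isolated.

\smallskip
(c) \emph{Well-prepared data} (Proposition \ref{local}). We arrange that $w$ is close to an explicit solution which is strictly concave in the tangential variables. There is then at most one blow-up point near each $a_i$.

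\smallskip
(d) \emph{Monotonicity in time} (Section 6). Outside a thin layer, $u_t$ is bounded below by a positive constant near the singularity. This gives the profile and the continuity of the blow-up time.

\smallskip
(e) \emph{Choice of parameters} (Section 7). A fixed point argument makes the $N$ singularities simultaneous and moves them to the $a_i$.

\smallskip
Several ideas come from earlier work. The linearization at $U$ is used in one dimension in \cite{MS}, and a quasi-stationary heuristic for the profile is given in \cite{PS}. Barriers with infinite slope come from state constraint problems \cite{LL}. The iteration in (b) follows the method of Caffarelli \cite{C} and Savin \cite{S}. Prescribing blow-up points by adjusting finitely many parameters goes back to Merle \cite{M}.

\section{Local well-posedness and regularity}

{\bf Notation.} We put $F[v]=\Delta_pv+|\nabla v|^q$, $\nu=\nabla d$ and
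$$\beta=1-\kappa=\frac1{q-p+1},\quad\gamma=\frac\beta2,\quad s=(p-2)\beta,\quad\theta=2+s,\quad\omega=\frac1{(p-1)\beta},\quad b=(p-1)(1+\beta).$$
The equation is invariant under the rescaling $u\mapsto r^{-\kappa}u(rX,r^\theta t)$. Its singular one-dimensional steady state is given by $U(0)=0$, $U'(y)=(\omega y)^{-\beta}$. We set
$$\cC_r(X_0,t_0)=(\Omega\cap B_r(X_0))\times(t_0-r^\theta,t_0),\qquad\cC_r=\cC_r(0,0).$$
Unless otherwise indicated, $c$ and $C$ depend only on $n,p,q$.

The next statement is contained in \cite[Theorems 1.1, 1.2 and Proposition 2.1]{A} for $p>2$. For $p=2$, see \cite{QS} and \cite[Theorem 3.2]{SZ}. The sign conditions in these references are removed by adding a constant.

\begin{theor}\label{known}
Let $u_0\in C^2(\overline\Omega)$ with $u_0=g$ on $\partial\Omega$. Problem \eqref{P} has a unique maximal weak solution $u\in L^\infty_{loc}([0,T);W^{1,\infty}(\Omega))$. It is bounded and continuous, $\nabla u$ is continuous in $\Omega\times(0,T)$, and
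\begin{equation}\label{bern}
|\nabla u|\le C(u)\,d^{-\beta}\quad\text{in }\Omega\times(0,T).
\end{equation}
If $T<\infty$, then $\|\nabla u(t)\|_\infty\to\infty$ as $t\to T$. The comparison principle holds for weak sub- and supersolutions which are Lipschitz in space.
\end{theor}

Comparing $u$ with $u_0+\text{const}\cdot t$ and then with its time translates, we get
\begin{equation}\label{ut}
\min(0,\inf F[u_0])\le u_t\le\max(0,\sup F[u_0]).
\end{equation}
In particular $u$ extends continuously to $t=T$ if $T<\infty$. Two solutions with the same boundary data satisfy
\begin{equation}\label{contr}
\|u(t)-\tilde u(t)\|_\infty\le\|u_0-\tilde u_0\|_\infty.
\end{equation}
Local comparison also shows that $u$ is a viscosity solution. Thus a smooth strict subsolution (supersolution) cannot touch $u$ from below (above) at an interior point. This is how we use barriers which are not Lipschitz at $\partial\Omega$.

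\begin{lem}\label{grad}
If $K\ge1$, $0<t<T$ and $|u(\cdot,t)-G|\le Kd$ in $B_{d(X)/2}(X)$, then $|\nabla u(X,t)|\le C(u,G)K$.
\end{lem}

\begin{proof}
Let $v(Y)=(u(X+d(X)Y,t)-G(X))/(Kd(X))$. By \eqref{bern} and \eqref{ut}, we have $|v|\le C$ and $|\Delta_pv|\le C(1+|\nabla v|^{p-1})$ in $B_{1/2}$, where $C=C(u,G)$. The interior gradient estimate \cite{T} for bounded weak solutions with natural growth gives $|\nabla v(0)|\le C$.
\end{proof}

\begin{lem}\label{flat}
For each $\delta>0$ there is $\delta'>0$ with the following property. Let $y=d(X)$ and suppose that $y|D^2d|\le\delta'$ and $|u-U(d)|\le\delta'y^\kappa$ in $B_{y/2}(X)\times(t-(y/2)^\theta,t]$. Then $u$ is smooth near $(X,t)$, with scale-invariant estimates, and at this point
\begin{equation}\label{close}
|\nabla u-U'(y)\nu|+y|D^2u-U''(y)\nu\otimes\nu|\le\delta U'(y).
\end{equation}
\end{lem}

\begin{proof}
Rescale to $y=1$. Then $u$ is $C\delta'$-close to the exact solution $U(1+\nu(X)\cdot(\,\cdot-X))$. Wang's theorem \cite[Corollary 1.2]{W} applies to an equation which is smooth and uniformly parabolic near the $2$-jets of a smooth solution. It states that any viscosity solution sufficiently close to this solution in $L^\infty$ satisfies an interior $C^{2,1/2}$ bound. Interpolation gives \eqref{close}, and Schauder theory gives smoothness.
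\end{proof}

In the half-space $\{(x,y);\ x\in\R^{n-1},\ y>0\}$, the linearization of $F$ at $U(y)$ is
$$L=U'(y)^{p-2}\mathcal B,\qquad\mathcal B=\Delta_x+(p-1)\partial_y^2+\frac by\partial_y .$$
Note that $\mathcal By^a=(p-1)a(a+\beta)y^{a-2}$. We define $c_1,c_2>0$ by $L(c_1y^\theta)=1$ and $\mathcal B(c_2y^2-|x|^2)=0$.

An operator $\tilde Lv=U'(d)^{p-2}(a_{ij}v_{ij}+d^{-1}\mathbf b\cdot\nabla v)$ is called \emph{$\delta$-admissible} on a set if, on that set,
$$|a-I-(p-2)\nu\otimes\nu|+|\mathbf b-b\nu|+d|D^2d|\le\delta.$$
We fix $\delta_0>0$ so small that $\delta_0$-admissible operators, called simply \emph{admissible}, are elliptic and satisfy
\begin{equation}\label{adm}
\tilde Ld\ge c\,d^{-1-s},\qquad\tilde L(d^{-\gamma})\le-c\,d^{-\gamma-\theta}.
\end{equation}
Where $d|D^2d|\le\delta$, the linearization of $F$ at a function satisfying \eqref{close} is $C\delta$-admissible, for $\delta$ small. Since \eqref{close} is a convex condition, two such functions satisfy $F[v_1]-F[v_2]=\tilde L(v_1-v_2)$ with $\tilde L$ being $C\delta$-admissible.

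We shall also use the following consequence of the Krylov--Safonov estimate \cite{L}. Consider domains converging to the half-space and functions $v_j$. Suppose that, locally uniformly in $\{y>0\}$, the $v_j$ are bounded, $\partial_tv_j-\tilde L_jv_j\to0$, and $\tilde L_j$ is $o(1)$-admissible. Then a subsequence converges locally uniformly in $\{y>0\}$, up to the final time, to a solution of $w_t=Lw$.

\section{Barriers and nondegeneracy of gradient blow-up points}

We call $\Omega$ \emph{$k$-flat} in a ball if $d$ is $C^3$ there, with $|D^2d|\le k$ and $|D^3d|\le k^2$. Rescaling by $r$ replaces $k$ by $rk$.

We choose a base point on $\partial\Omega$ as origin, with $\nu(0)=e_n$, and write
$$X=(x,X_n),\qquad y=d(X),\qquad h=\Delta d(0).$$
Functions of $(x,y,t)$ are regarded as functions of $(X,t)$. The curvature of $\partial\Omega$ produces a term of order $y^{1+\kappa}$ in $u$, which is larger than the quadratic terms that we want to detect. We therefore replace $U$ by the function $V$ defined by
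$$V(0)=0,\qquad V'(y)=\Bigl(\frac{e^{\omega hy}-1}h\Bigr)^{-\beta}\qquad(V=U\text{ if }h=0),$$
and we set
$$z=u-V(d).$$
The function $V$ is increasing and concave, $V'=U'(1+O(|h|y))$, and
\begin{equation}\label{ode}
(p-1)V''+hV'+(V')^{q-p+2}=0.
\end{equation}
For small $m>0$, let $V_m(y)=V(y+\ell)-m$, where $V(\ell)=m$. For $m\le0$, let $V_m=V-m$. For $h$ small and $0<y\le1$, concavity gives
\begin{equation}\label{Vm}
V-m\le V_m\le V+|m|,\qquad V_m\le V-m+Cm_+^{1/\kappa}y^{-\beta}.
\end{equation}
We also have
\begin{equation}\label{Vm2}
c\le y^{-1}V_m(y)\,(y^\kappa+m)^{1/(q-p)}\le C\qquad\text{if }m>0.
\end{equation}

\begin{lem}\label{calc}
Let $\Omega$ be $k$-flat in $B_{2R}$, let $0\le\ell\le1$ and $Y=d+\ell$, and suppose $|\nabla\psi|+|D^2\psi|\le\eps$. If $k$ and $\eps$ are small, then in $\Omega\cap B_R$
\begin{equation}\label{calc1}
F[V(Y)+\psi]=U'(Y)^{p-2}\Bigl\{\Delta\psi+(p-2)D^2\psi(\nu,\nu)+\frac bY\,\nu\cdot\nabla\psi+O\Bigl(\frac{\eps^2+k\eps+|\Delta d-h|}Y\Bigr)\Bigr\}.
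\end{equation}
This remains true if $V$ is defined with any constant $h=O(k)$. If $h=\Delta d(0)$ and $\psi=\psi(x,Y)$ has first and second derivatives bounded by $\eps$ in these variables, then
\begin{equation}\label{calc2}
F[V(Y)+\psi]=(L\psi)(x,Y)+O\bigl((\eps^2+k^2)Y^{-1-s}\bigr).
\end{equation}
The constants may depend on $R$.
\end{lem}

\begin{proof}
Put $a(\xi)=|\xi|^{p-2}I+(p-2)|\xi|^{p-4}\xi\otimes\xi$ and $e=\nabla\psi/V'(Y)=O(\eps Y^\beta)$. Then
$$(V')^{2-p}F[V+\psi]=a(\nu+e):(V''\nu\otimes\nu+V'D^2d+D^2\psi)+(V')^{q-p+2}|\nu+e|^q.$$
We use the expansions
$$a(\nu+e):\nu\otimes\nu=(p-1)\bigl(1+(p-2)\nu\cdot e\bigr)+O(|e|^2),\qquad|\nu+e|^q=1+q\,\nu\cdot e+O(|e|^2),$$
and $a(\nu+e):D^2d=\Delta d+O(k|e|)$, which holds because $D^2d\,\nu=0$. By \eqref{ode}, the terms without $\psi$ add up to $(\Delta d-h)V'$. The coefficient of $\nu\cdot\nabla\psi$ is
$$(p-1)(p-2)V''/V'+q(V')^{q-p+1}=b/Y+O(k).$$
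The remainders are $O(\eps^2Y^{\beta-1}+k\eps)$. Since $V'=U'(1+O(kY))$, this proves \eqref{calc1}. For \eqref{calc2}, use in addition $\nu=e_n+O(k)$ and $\Delta d-h=O(k^2)$.
\end{proof}

\begin{lem}\label{layer}
There are $c_0\in(0,1/8)$ and $C_0>0$ with the following property. Let $\Omega$ be $k$-flat in $B_2$, with $k\le c_0$ and $u=0$ on $\partial\Omega\cap B_1$. Let $X_0\in\partial\Omega$, $B_r(X_0)\subset B_1$, $r^\theta\le t_0\le T$ and $\cC=\cC_r(X_0,t_0)$. Assume
$$0<\sigma\le c_0,\qquad k^2(|X_0|+r)r^{1+\kappa}\le E\le c_0r^\kappa,\qquad|m|\le E.$$

(i) Suppose that $z\le E$ in $\cC$, and that
\begin{equation}\label{top}
u\le V_m(d)-C_0Ed/r
\end{equation}
on $\cC\cap\{d=\sigma r\}$. Then $u\le V_m(d)$ in $\cC_{r/4}(X_0,t_0)\cap\{d\le\sigma r\}$. The same holds for $t_0<r^\theta$, with cylinders truncated at $t=0$, provided $u_0$ satisfies \eqref{top} in $\Omega\cap B_r(X_0)\cap\{d\le\sigma r\}$.

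\smallskip
(ii) Suppose that $z\ge-E$ in $\cC$, and that $u\ge V_m(d)+C_0Ed/r$ on $\cC\cap\{d=\sigma r\}$. Then $m\ge0$ and $u\ge V_m(d)$ in $\cC_{r/4}(X_0,t_0)\cap\{d\le\sigma r\}$.
\end{lem}

\begin{proof}
Rescale to $r=1$, so that $|\Delta d-h|\le CE$ in $\cC$. Let $(X,t_1)\in\cC_{1/4}(X_0,t_0)$, and let $X_1$ be the projection of $X$ on $\partial\Omega$. Then $\cC_{1/2}(X_1,t_1)\subset\cC$. Set
\begin{equation}\label{J}
J=|\cdot-X_1|^2+t_1-t,\qquad\psi=E(KJ-C_0d),\qquad K=3\cdot2^\theta.
\end{equation}
For $\pm\psi$, the expression in braces in \eqref{calc1} is
$$\pm\frac EY\Bigl(-bC_0+O(1)+O\bigl(C_0^2(E+k)\bigr)\Bigr).$$
Choose $C_0\ge K$ large, and then $c_0\le1/C_0$ small. Since $\psi_t=-KE$, the functions $V_m+\psi$ and $V_m-\psi$ are respectively a strict supersolution and a strict subsolution in $\cC_{1/2}(X_1,t_1)\cap\{d<\sigma\}$.

On the lateral side and the bottom of $\cC_{1/2}(X_1,t_1)$ we have $J\ge2^{-\theta}$, hence $\psi\ge2E$. By \eqref{Vm}, the barriers are correctly ordered with $u$ there. They are also ordered on $\{d=\sigma\}$, and at $t=0$ in the truncated case, because $\psi\ge-C_0Ed$. On $\partial\Omega$ we have $V_m+\psi\ge0$, and $V_m-\psi\le0$ if $m>0$. If $m\le0$, the subsolution has infinite normal slope while $u$ is Lipschitz, so $u-V_m+\psi$ cannot have a minimum on this part of the boundary.

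The comparisons therefore hold. At $(X,t_1)$ we have $\psi=E(Kd^2-C_0d)\le0$, which gives the stated inequalities. Letting $d\to0$ in (ii) yields $m\ge0$.
\end{proof}

Suppose $T<\infty$. We call $X_0\in\partial\Omega$ \emph{singular} if $u/d$ is unbounded above in every $\cC_r(X_0,T)$. If Lemma \ref{layer}(i) applies with $t_0=T$ and $m>0$, then $X_0$ is not singular.

We also need a linear counterpart of this lemma.

\begin{lem}\label{lin}
Let $X_0\in\partial\Omega$ and $0<\ell<\sigma\le1/4$. Let $\tilde L$ be admissible on the set $S=\cC_r(X_0,t_0)\cap\{\ell r\le d\le\sigma r\}$, and suppose that
$$v\le K(r/d)^\gamma,\qquad v_t-\tilde Lv\le Kr^{-\theta}(r/d)^{1+s}\quad\text{in }S,$$
where $K\ge0$. Then, in $S\cap\cC_{r/4}(X_0,t_0)$,
$$v\le\sup_{S\cap\{d=\sigma r\}}v_++\Bigl(\frac{\ell r}d\Bigr)^\gamma\sup_{S\cap\{d=\ell r\}}v_++CK\sigma.$$
\end{lem}

\begin{proof}
Let $r=1$, and take $X_1,t_1,J$ as in \eqref{J}. By \eqref{adm} and Young's inequality,
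$$(\partial_t-\tilde L)(d^{-\gamma}J)\ge d^{-\gamma-s}\bigl(cJd^{-2}-CJ^{1/2}d^{-1}-C\bigr)\ge-Cd^{-1-s}.$$
Hence $\psi=2^\theta d^{-\gamma}J+C(\sigma-d)$ satisfies $(\partial_t-\tilde L)\psi\ge d^{-1-s}$ for $C$ large. Apply the maximum principle in $S\cap\cC_{1/2}(X_1,t_1)$ to $v$ and the sum of $K\psi$ and the first two terms of the claimed bound. On the normal through $X_1$ at time $t_1$, we have $\psi\le C\sigma$.
\end{proof}

Let $\mathcal P$ be the space of polynomials
\begin{equation}\label{Pi}
\Pi=\pi_0+\pi_1\cdot x-x\cdot Ax+\frac{c_2\,{\rm tr}A}{n-1}\,y^2+\pi_2(t+c_1y^2),
\end{equation}
where $A$ is symmetric and $\pi_2=0$ if $p>2$. They solve $\Pi_t=L\Pi$, and $\mathcal P$ is invariant under rescaling. Put $\alpha_0=1$ if $p=2$, and $\alpha_0=\min(1,s)$ if $p>2$. The next lemma is proved in the Appendix.

\begin{lem}\label{taylor}
Let $\Omega$ be the half-space, and let $w_t=Lw$ and $|w|\le1$ in $\cC_1$. Then $w$ extends continuously to $\overline{\cC_{1/4}}$. There is $\Pi\in\mathcal P$, with coefficients bounded by $C$, such that $|w-\Pi|\le C\rho^{2+\alpha_0}$ in $\cC_\rho$ for $\rho\le1/4$.
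\end{lem}

\section{Second order expansion at a singular point}

In this section the blow-up time is moved to $0$. We write $u\in\mathcal S(\eps)$ if $u$ is a translated and rescaled solution of \eqref{P} such that:
\begin{itemize}
\item $\Omega$ is $k$-flat in $B_2$, with $k^{1+\beta}\le\eps$;
\item $u=0$ on $\partial\Omega\cap B_1$, and $|z|\le\eps$ in $\cC_1$;
\item the origin is singular.
\end{itemize}
Fix $\delta_1>0$, and then $\alpha\in(0,\alpha_0/5)$, such that
\begin{equation}\label{alpha}
1+\delta_1<\min\Bigl\{\frac2{1+\beta},\,1+\frac\gamma\kappa\Bigr\},\qquad(1+\delta_1)(1+\beta-\alpha)\ge1+\beta+4\alpha.
\end{equation}

\begin{prop}\label{expansion}
Let $u\in\mathcal S(\eps)$ with $\eps$ small. There is $\Pi\in\mathcal P$, with $\pi_0=0$, $\pi_1=0$ and coefficients bounded by $C\eps$, such that for all $\rho\le1$
\begin{align}
|z|&\le C\eps\rho^{2-\alpha}&&\text{in }\cC_\rho,\label{E1}\\
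|z-\Pi|&\le C\eps\rho^{2+4\alpha}(\rho/y)^\gamma&&\text{in }\cC_\rho.\label{E2}
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: proof of \eqref{E1}.} It suffices to find a fixed $\rho\in(0,1)$ such that $|z|\le\eps\rho^{2-\alpha}$ in $\cC_\rho$ whenever $\eps$ is small. Indeed, the solution rescaled by $\rho$ then belongs to $\mathcal S(\eps\rho^{1+\beta-\alpha})$, and we can iterate.

Take any sequence $u_j\in\mathcal S(\eps_j)$ with $\eps_j\to0$. We have $k_j^2=o(\eps_j)$. By Lemmas \ref{flat} and \ref{calc}, a subsequence of $z_j/\eps_j$ converges locally uniformly in $\{y>0\}$ to a solution of $w_t=Lw$ with $|w|\le1$. By Lemma \ref{taylor}, $w$ is continuous up to $y=0$.

We claim that $w\le0$ on $\{y=0\}$ near the origin, and that $w(0,0,0)=0$. If $w\ge3m'>0$ in a small boundary cylinder, we apply Lemma \ref{layer}(ii) with $E=\eps_j$, $m=-m'\eps_j$ and $\sigma$ small, and obtain a contradiction. If $w\le-3m'<0$ near $(0,0,0)$, Lemma \ref{layer}(i) with $m=m'\eps_j$ shows that the origin is not singular for $u_j$. The claim follows.

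Thus the Taylor polynomial of $w$ has $\pi_0=0$ and $\pi_1=0$. Hence $|w|\le C_1\rho^2$ in $\cC_{5\rho}$, with $C_1=C_1(n,p,q)$. Fix $\rho$ small with $2C_1\rho^\alpha\le1$. Apply the two parts of Lemma \ref{layer} with $r=4\rho$, $E=\eps_j$, $m=\mp2C_1\rho^2\eps_j$ and $\sigma$ small and fixed. In view of \eqref{Vm}, for large $j$ we get
$$|z_j|\le2C_1\rho^2\eps_j\quad\text{in }\cC_\rho\cap\{y\le\sigma r\}.$$
In the rest of $\cC_\rho$ this follows from the convergence. Since the sequence was arbitrary, \eqref{E1} is proved.

\smallskip
\emph{Step 2: improvement of an approximation.} We claim that there is a fixed $\rho\in(0,1)$ with the following property. If $u\in\mathcal S(\eps)$ with $\eps$ small, $\Pi\in\mathcal P$, and
$$\sup_{\cC_1}y^\gamma|z-\Pi|\le\eta,\qquad\eps^{1+\delta_1}\le\eta\le\eps,$$
then there is $\Pi'\in\mathcal P$, whose coefficients differ from those of $\Pi$ by at most $C\eta$, such that
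$$\sup_{\cC_\rho}y^\gamma|z-\Pi'|\le\eta\rho^{2+4\alpha+\gamma}.$$

Again take a sequence with $\eps_j\to0$, and put $v_j=(z_j-\Pi_j)/\eta_j$. The coefficients of $\Pi_j$ are $O(\eps_j)$, so
$$|v_j|\le y^{-\gamma},\qquad|v_j|\le C\eps_j/\eta_j.$$
Let $\ell_j=C\eps_j^{1/\kappa}$ with $C$ large. In $\cC_{1/2}\cap\{y\ge\ell_j\}$, Lemma \ref{flat} and \eqref{calc2} provide an admissible $\tilde L_j$ such that
$$|\partial_tv_j-\tilde L_jv_j|\le C\eta_j^{-1}(\eps_j^2+k_j^2)y^{-1-s}=o(1)\,y^{-1-s},$$
where we used \eqref{alpha}. Lemma \ref{lin}, with $r=1/2$ and $\sigma=1/4$, gives
\begin{equation}\label{vj}
|v_j|\le C+C\frac{\eps_j}{\eta_j}\Bigl(\frac{\ell_j}y\Bigr)^\gamma=C+o(1)\,y^{-\gamma}\quad\text{in }\cC_{1/8}.
\end{equation}
For $y\le\ell_j$ this bound is immediate, and the last equality follows from \eqref{alpha}.

A subsequence therefore converges to a solution of $w_t=Lw$ with $|w|\le C$. By \eqref{vj}, $y^\gamma(v_j-w)\to0$ uniformly in $\cC_{1/16}$. Let $\Pi^w$ be the polynomial given for $w$ by Lemma \ref{taylor}, after rescaling, and put $\Pi_j'=\Pi_j+\eta_j\Pi^w$. Then
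$$\sup_{\cC_\rho}y^\gamma|z_j-\Pi_j'|\le\eta_j\bigl(C\rho^{2+\alpha_0+\gamma}+o(1)\bigr).$$
Since $4\alpha<\alpha_0$, the claim follows.

\smallskip
\emph{Step 3: iteration.} Let $r=\rho^j$, with $\rho$ from Step 2. By Step 1, the solution rescaled by $r$ belongs to $\mathcal S(\eps')$, where $\eps'=C\eps r^{1+\beta-\alpha}$ and $C\ge1$. By \eqref{alpha}, the number $\eta=\eps r^{1+\beta+4\alpha}$ satisfies $(\eps')^{1+\delta_1}\le\eta\le\eps'$ if $\eps$ is small. Starting from $\Pi_0=0$, Step 2 yields $\Pi_j\in\mathcal P$ such that
$$\sup_{\cC_r}y^\gamma|z-\Pi_j|\le\eps r^{2+4\alpha+\gamma},\qquad\sup_{\cC_r}|\Pi_{j+1}-\Pi_j|\le C\eps r^{2+4\alpha}.$$
The coefficients of $\Pi_j$ converge, and summation of the geometric series gives \eqref{E2} for the limit $\Pi$. Comparing \eqref{E1} and \eqref{E2} where $y\ge\rho/2$, we find $\pi_0=0$ and $\pi_1=0$.
\end{proof}

We shall apply Lemma \ref{layer} at distance about $\rho$ from the origin, with
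\begin{equation}\label{scales}
r=\rho^{1+\alpha},\qquad\sigma=\rho^{2\alpha},\qquad\sigma r=\rho^{1+3\alpha}.
\end{equation}
By \eqref{E2},
\begin{equation}\label{E3}
z=-x\cdot Ax+O(\eps\rho^{2+\alpha})\qquad\text{if }|X|\le2\rho,\quad y=\sigma r,\quad-r^\theta\le t\le0.
\end{equation}

\begin{cor}\label{isol}
For each $c>0$ there is $\rho_1>0$, independent of $\eps$ and $u$, such that, if $A\ge c\eps I$ in Proposition \ref{expansion}, then the origin is the only singular point in $B_{\rho_1}$.
\end{cor}

\begin{proof}
Let $X_0\in\partial\Omega$ with $\rho=|X_0|>0$ small. By \eqref{E1}, $|z|\le E:=C\eps\rho^{2-\alpha}$ in $\cC_r(X_0,0)$. By \eqref{E3}, $z\le-c\eps\rho^2/2$ on the part of this cylinder where $y=\sigma r$. Since $\sigma E=C\eps\rho^{2+\alpha}$, Lemma \ref{layer}(i) applies with $m=c\eps\rho^2/4$.
\end{proof}

\section{Well-prepared initial data and localization of the gradient blow-up set}

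\subsection{Construction of the data}

For $|\tau|\le1/4$ and $\xi\in\R^{n-1}$ with $|\xi|\le1$, our model solution of $w_t=Lw$ is
$$W^{\tau,\xi}=t-1+\tau-|x-\xi|^2+w_0(y),\qquad w_0(y)=c_1y^\theta+c_2y^2.$$
Its trace first vanishes at time $1-\tau$, at the point $\xi$.

Let $\eps>0$ be small, $P=U+\eps w_0$ and $R=c_3\eps^{-1/(\theta-\kappa)}$. We fix $c_3>0$ so small that
\begin{equation}\label{R}
P''\le-2\eps,\qquad\eps(2w_0'+1)\le U'/2\qquad\text{on }(0,2R].
\end{equation}
Take a smooth function $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Take also a smooth step function $H$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $H'\ge H(1-H)\ge0$. For instance,
$$H(\varsigma)=\frac{e^{-1/\varsigma}}{e^{-1/\varsigma}+e^{-1/(1-\varsigma)}}\qquad\text{for }0<\varsigma<1.$$
Define $\Theta$ by $\Theta(0)=0$ and $\Theta'(\varsigma)=H(\varsigma/\eps^2)$. For $X_n>0$, put
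$$v=\chi(X_n/R)P(X_n)-\eps\bigl(1-\tau+|x-\xi|^2\bigr),\qquad\phi^{\tau,\xi}=\Theta(v),$$
and extend $\phi^{\tau,\xi}$ by zero. Thus $v_+-\eps^2\le\phi^{\tau,\xi}\le v_+$.

\begin{lem}\label{sub}
We have $\phi^{\tau,\xi}\in C_c^\infty(\{X_n>0\})$ and $F[\phi^{\tau,\xi}]\ge-C\eps$.
\end{lem}

\begin{proof}
On $\{v\ge0\}$ we have $c\eps^{1/\kappa}\le X_n\le2R$ and $\eps|x-\xi|^2\le CX_n^\kappa$. This gives the first assertion. It also gives $|\nabla v|\le CX_n^{-\beta}$ on this set, hence $|\nabla v|^{q-p}\le C/\eps$.

Where $X_n\le R$, the smallest eigenvalue of $D^2v$ is $P''$, by \eqref{R}. Using the convexity of $\varsigma\mapsto\varsigma^{q-p+2}$, we get
$$F[v]\ge|\nabla v|^{p-2}\bigl\{(p-1)P''+(P')^{q-p+2}-2(n-1)\eps\bigr\}\ge\eps|\nabla v|^{p-2}\,\mathcal B(w_0-|x|^2)\ge0.$$
Where $X_n\ge R$ and $v\ge0$, we have $|D^2v|\le CR^{\kappa-2}$, so $F[v]\ge-CR^{\kappa-\theta}\ge-C\eps$. Finally,
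$$F[\Theta(v)]=(\Theta')^{p-1}F[v]+(\Theta')^{p-2}|\nabla v|^p\Bigl\{(p-1)\Theta''-\Theta'\bigl(1-(\Theta')^{q-p+1}\bigr)|\nabla v|^{q-p}\Bigr\}.$$
The expression in braces is nonnegative for small $\eps$, because $\Theta''\ge\eps^{-2}\Theta'(1-\Theta')$.
\end{proof}

Fix $\rho_*>0$ such that the balls $B_{4\rho_*}(a_i)$ have disjoint closures, $d$ is $C^3$ on these closures, and $g$ vanishes on the part of $\partial\Omega$ that they contain. At each $a_i$ choose axes with $e_n=\nu(a_i)$. For
$$\lambda=(\tau_i,\xi_i)_{i\le N}\in\Lambda:=\bigl([-\tfrac14,\tfrac14]\times\{|\xi|\le1\}\bigr)^N$$
and a small scale $r_*>0$, define in these axes
\begin{equation}\label{data}
u_0=G+\varphi,\qquad\varphi(X)=r_*^\kappa\sum_{i=1}^N\phi^{\tau_i,\xi_i}\Bigl(\frac{X-a_i}{r_*}\Bigr).
\end{equation}

\emph{From now on we rescale the problem by $r_*$, and keep the same names for the rescaled objects.} Write $D_i^a=B_{a\rho_*/r_*}(a_i)$. In $D_i^4$ the domain is $k$-flat with $k=O(r_*)$, and $|G|\le O(r_*^\beta)\,d$ in $\Omega\cap D_i^3$. Moreover $|\nabla G|+|D^2G|=O(r_*^\beta)$ in $\Omega$.

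We always take $r_*$ small depending on $\eps$, on the geometry and on a bound for the original norm $\|G\|_{C^2}$. In this way $\varphi\in C_c^\infty(\Omega)$, and each of the finitely many errors below which tend to zero with $r_*$ is at most $\eps^2$. These include $k$, the differences $V-U$ and $U((X_n)_+)-U(d)$ on the relevant bounded sets, and the contribution of $G$ to $F[u_0]$. Lemma \ref{sub} and \eqref{ut} then give
\begin{equation}\label{utlow}
u_t\ge-C\eps.
\end{equation}

\subsection{A priori estimates}

\begin{lem}\label{apriori}
For $t<\min(T,2)$, the following estimates hold.

(i) $u\ge G-\eps d$ in $\Omega$, and $u\le G+\eps d$ in $\Omega\setminus\bigcup_iD_i^1$.

(ii) $u\le U(d)+C\eps(1+d^\theta)$ in $\Omega\cap D_i^2\cap\{d\le2R\}$.
\end{lem}

\begin{proof}
By comparison,
\begin{equation}\label{Gcomp}
G-\|F[G]\|_\infty t\le u\le G+\|\varphi\|_\infty+\|F[G]\|_\infty t.
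\end{equation}

(i) We use the original variables, in which $t\le2r_*^\theta$. By \eqref{Gcomp}, $u-G\to0$ uniformly as $r_*\to0$. For $X_0\in\partial\Omega$, let
$$\psi=K(d-K'd^2)+|X-X_0|^2\qquad\text{in }\Omega\cap B_\varrho(X_0).$$
Choose $K$ large, then $K'$ large, and then $\varrho\le\min(1/(4K'),\rho_*/4)$ small, all independently of $r_*$. We have
$$1\le|\nabla(G\pm\psi)|\le2K,\qquad D^2(G\pm\psi)=\mp2KK'\nu\otimes\nu+O(K).$$
Therefore $F[G+\psi]<0<F[G-\psi]$. On $\Omega\cap\partial B_\varrho(X_0)$ we have $\psi\ge\varrho^2\ge|u-G|$. Hence $u\ge G-\psi$. Also $u\le G+\psi$ if $X_0$ is at distance at least $\rho_*/2$ from all the $a_i$, since $u_0=G$ in the ball. Evaluating on the normal through $X_0$, we obtain the two estimates with a constant independent of $r_*$ in place of $\eps$. Rescaling multiplies this constant by $r_*^\beta$.

(ii) Let $\psi(y)=2w_0(y)-y+C$, with $C$ chosen so that $\psi\ge w_0+1$, and let $f=U+\eps\psi$. By \eqref{R} and the mean value theorem, for $0<y\le2R$,
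$$F[f(d)]=(f')^{p-2}\Bigl\{\eps(p-1)\psi''+\eps\,\tilde b(y)\frac{\psi'}y+f'\Delta d\Bigr\},\qquad c\le\tilde b\le C.$$
This is negative for $y\le c$, where $\psi'\le-1/2$. For $c\le y\le2R$ it is at most $Cy^{-s}(\eps y^s+k)\le C\eps$. So $f(d)+C\eps t$ is a strict supersolution for large $C$.

It lies above $u$ on the parabolic boundary of the region considered. On $\partial\Omega$, and at $t=0$, this follows from $f\ge P+\eps$. On $\{d=2R\}$ we use \eqref{Gcomp} and $\|\varphi\|_\infty\le P(2R)$. On $\partial D_i^2$ we use (i).
\end{proof}

Suppose $T\le2$. By \eqref{bern} and Lemmas \ref{grad} and \ref{apriori}(i), the gradient blow-up points are exactly the singular boundary points lying in $\bigcup_i\overline{D_i^1}$. By compactness, there is at least one.

\subsection{Localization}

\begin{prop}\label{local}
For $\eps$ small, the following holds for all $\lambda\in\Lambda$.

\smallskip
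(i) $2/3<T<2$. Every gradient blow-up point $X_*$ lies in some $B_2(a_i)$, and its tangential coordinate $x_*$ in the axes at $a_i$ satisfies
\begin{equation}\label{where}
|x_*-\xi_i|\le1/2,\qquad\tau_i\ge\max_j\tau_j-1/4.
\end{equation}

(ii) With $(X_*,T)$ as origin, \eqref{E1} and \eqref{E2} hold for $\rho\le1/2$, with $A\ge\eps I/2$ and $C$ independent of $\eps$. Each $B_2(a_i)$ contains at most one gradient blow-up point.

\smallskip
(iii) For any given $y_0>0$, if $\eps$ is small enough, then $u_t\ge3\eps/4$ for $X\in B_4(a_i)$, $d(X)\ge y_0$ and $1/4\le t<T$.
\end{prop}

\begin{proof}
We argue along an arbitrary sequence with $\eps\to0$, and pass to subsequences so that $\lambda$ converges and $\min(T,2)\to T_\infty$. Write $W_i=W^{\tau_i,\xi_i}$.

\smallskip
\emph{Step 1: convergence.} We consider two choices of base point:
\begin{itemize}
\item[(A)] the base point is $a_i$, and we put $W=W_i$;
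\item[(B)] the base point lies in $\partial\Omega\cap\overline{D_i^1}$, its distance to $a_i$ tends to infinity, and we put $W=-1$.
\end{itemize}
We claim that, locally uniformly in $\{y>0\}$ and uniformly for $0\le t<\min(T,2)$,
\begin{equation}\label{conv}
z/\eps=W+o(1)\ \text{ in case (A)},\qquad z/\eps\le W+o(1)\ \text{ in case (B)}.
\end{equation}
By construction, on bounded sets,
\begin{equation}\label{init}
u_0\le\bigl(V+\eps W|_{t=0}\bigr)_++O(\eps^2),
\end{equation}
with equality in case (A).

Let $f:[0,\infty)\to[1,2]$ be smooth and eventually constant, with $f'(0)=-1$. Put
$$\Psi=e^{Kt}f(y)(1+|x|^2+y^2)^\theta.$$
Its first and second space derivatives are $O(\Psi)$, and $\Psi_y\le-c\Psi$ for small $y$. So, for $K$ large, $\Psi_t-L\Psi\ge cy^{-1-s}$ on each bounded set, with $c$ depending on the set.

Fix $\delta>0$, and then a large radius $R'=R'(\delta)$. In $\Omega\cap B_{R'}$, consider
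$$\overline u=V(y+\ell)+\eps(W+\delta\Psi)(x,y+\ell,t),\quad\ell=\eps^{1+\beta},\qquad\underline u=V(y)+\eps(W-\delta\Psi)(x,y,t).$$
By \eqref{calc2}, these are a strict supersolution and a strict subsolution for small $\eps$. Note that $\ell=o(\eps)$ and $\eps=o(V(\ell))$.

We have $\overline u\ge u$ on $\partial\Omega$, and at $t=0$ by \eqref{init}. On $\partial B_{R'}$ this follows from Lemma \ref{apriori}(ii) and the growth of $\Psi$. In case (A), we have $\underline u\le u$ at $t=0$, and also on $\partial B_{R'}$ by \eqref{utlow}. Since $\underline u$ has infinite slope at $\partial\Omega$, no condition is needed there. Thus $u\le\overline u$ in both cases, and $\underline u\le u$ in case (A). Letting $\eps\to0$ and then $\delta\to0$ proves \eqref{conv}.

In case (A) we also have $|z|\le C\eps$ on bounded sets, with $C$ depending on the set. This follows from Lemma \ref{apriori}(ii), \eqref{utlow} and \eqref{init}.

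Away from $\partial\Omega$ and from $t=0$, the difference between $u$ and the exact solution $U(X_n)$ is $O(\eps)$. By Lemma \ref{flat}, it solves a linear uniformly parabolic equation with uniformly H\"older continuous coefficients. Schauder estimates and \eqref{conv} give $u_t/\eps\to\partial_tW_i=1$. This will prove (iii) once we know that $T<2$.

\smallskip
\emph{Step 2: time and place of blow-up.} We apply Lemma \ref{layer} with $E=C\eps$, with $r$ fixed and with $\sigma$ small and fixed. We may move the base point to the center of the cylinder, as this changes $z$ only by $O(\eps^2)$.

Part (ii) of that lemma shows, as in Step 1 of Proposition \ref{expansion}, that $W_j(\xi_j,0,T_\infty)\le0$ for every $j$. Thus $T_\infty\le1-\max_j\tau_j$, and in particular $T<2$.

The initial condition in Lemma \ref{layer}(i) holds for $m=m'\eps$, $0<m'\le1/4$. Indeed, in $\{d\le\sigma r\}$ we have $u_0\le V-\eps/2$ where $\varphi>0$, and $u_0\le\eps d$ elsewhere. By \eqref{conv} and that lemma, the base point in case (B) is not singular. Hence any sequence of blow-up points stays at bounded distance from some $a_i$. The same lemma shows that any limit $(x_\infty,0)$ of such a sequence satisfies $W_i(x_\infty,0,T_\infty)\ge0$, that is,
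$$T_\infty\ge1-\tau_i+|x_\infty-\xi_i|^2.$$
Consequently
\begin{equation}\label{limit}
x_\infty=\xi_i,\qquad\tau_i=\max_j\tau_j,\qquad T_\infty=1-\tau_i.
\end{equation}
This proves (i) and (iii).

\smallskip
\emph{Step 3: proof of (ii).} Take $(X_*,T)$ as origin. The solution rescaled by $1/2$ belongs to $\mathcal S(C\eps)$, so Proposition \ref{expansion} applies. By \eqref{conv} and \eqref{limit}, $z/\eps\to t-|x|^2+w_0(y)$. Any limit $\Pi_\infty$ of $\Pi/\eps$ therefore satisfies
$$\bigl|w_0(y)-|x|^2-\Pi_\infty(x,y,0)\bigr|\le C\rho^{2+4\alpha}(\rho/y)^\gamma\qquad\text{for }|(x,y)|<\rho.$$
Letting $\rho\to0$ along rays shows that $A/\eps\to I$. By \eqref{limit}, the distance between two blow-up points in $B_2(a_i)$ tends to zero. By Corollary \ref{isol}, they coincide for small $\eps$.
\end{proof}

\section{Monotonicity in time, profile and continuity of the blow-up set}

When $p>2$, the time dependence is of higher order than the terms of $\Pi$ in \eqref{E2}. We recover it from a separate estimate on $u_t$.

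\begin{lem}\label{mono}
Given $C_1>0$, the following holds for $\eps$ small. Let $X_1\in\partial\Omega\cap B_3(a_i)$, $1/2\le t_1<T$ and $0<y_1\le1/4$. If
$$|u-U(d)|\le C_1\eps\varrho\quad\text{in }\cC_\varrho(X_1,t_1)\qquad\text{for all }\varrho\in[y_1,1/4],$$
then $u_t(X_1+y_1\nu(X_1),t_1)\ge\eps/2$.
\end{lem}

\begin{proof}
All cylinders in this proof are centered at $(X_1,t_1)$. For a small $\sigma>0$, put
$$r_j=4^{-j}/8,\qquad\sigma_j=\sigma r_j^{\beta/(2\kappa)},\qquad h_j=\sigma_jr_j.$$
Let $v=3\eps/4-u_t$, so that $v\le C\eps$ by \eqref{utlow}. Let $N_j$ be the supremum of $v_+$ on $\cC_{r_j}\cap\{d=h_j\}$. By Proposition \ref{local}(iii), for small $\eps$ we have $N_0=0$, and we may assume $y_1<h_0$.

Suppose $h_j\ge y_1$. On $\cC_{r_j}\cap\{d\ge\sigma_j^2r_j\}$ we have $d^\kappa\ge\sigma^{2\kappa}r_j$. By the hypothesis with $\varrho=2r_j$, Lemma \ref{flat} applies there if $\eps$ is small depending on $\sigma$ and $C_1$. Differentiating the equation in time, we get $v_t=\tilde Lv$ with $\tilde L$ admissible. Now $h_{j+1}=c\sigma_jr_j\ge\sigma_j^2r_j$. Lemma \ref{lin}, with $\ell=\sigma_j^2$, gives
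$$v\le N_j+C\eps\sigma_j^\gamma\qquad\text{in }\cC_{r_{j+1}}\cap\{h_{j+1}\le d\le h_j\}.$$
In particular $N_{j+1}\le N_j+C\eps\sigma_j^\gamma$. Summing up to the index for which $h_{j+1}<y_1\le h_j$, we find $v\le C\sigma^\gamma\eps$ at the required point. It remains to choose $\sigma$ with $C\sigma^\gamma\le1/4$.
\end{proof}

We now fix $\eps$ and $r_*$, using Lemma \ref{mono} with the constant $C_1$ of \eqref{shift} below, which is independent of $\eps$. By \eqref{ut}, there is $M$ such that $|u_t|\le M$ for all $\lambda\in\Lambda$. From now on, constants may depend on $\eps$ and $M$.

\begin{prop}\label{cont}
Let $\lambda\in\Lambda$.

(i) Estimate \eqref{profile} holds near each gradient blow-up point $X_*$, with $X_*$ in place of $a_i$.

(ii) If $\lambda_j\to\lambda$ in $\Lambda$, then the blow-up times $T_j$ converge to $T$. Every limit of gradient blow-up points of the corresponding solutions $u_j$ is a gradient blow-up point of $u$.
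\end{prop}

\begin{proof}
Take $X_*$ as base point. Let $\rho$ be small, and let $r,\sigma$ be as in \eqref{scales}. Let $\tilde u$ be a solution of our family, possibly $u$ itself, with $\tilde T\ge T$ and $\|\tilde u_0-u_0\|_\infty\le\rho^3$. Write $\tilde z=\tilde u-V(d)$.

Let $X_1\in\partial\Omega\cap B_{3\rho}$, $|t_1-T|\le2\rho^2$ and $t_1<\tilde T$. Shift time by $T-t_1$ and use \eqref{contr} and \eqref{E1}. For $\varrho\le1/4$, this gives
\begin{equation}\label{shift0}
|\tilde z|\le C\eps(\varrho+3\rho)^{2-\alpha}+2M\rho^2+\rho^3\qquad\text{in }\cC_\varrho(X_1,t_1),
\end{equation}
with $C$ independent of $\eps$. Since $2-\alpha>1+3\alpha$, for small $\rho$ it follows that
\begin{equation}\label{shift}
|\tilde u-U(d)|\le C_1\eps\varrho\quad\text{in }\cC_\varrho(X_1,t_1),\qquad\sigma r\le\varrho\le1/4,
\end{equation}
with $C_1$ independent of $\eps$. We combine Lemma \ref{mono} with \eqref{E3}, taken at the blow-up time. For $|X|\le2\rho$, $d(X)=\sigma r$, $|t-T|\le2\rho^2$ and $t<\tilde T$, we obtain
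\begin{equation}\label{key}
\tilde z(X,t)=-x\cdot Ax+\int_T^t\tilde u_t(X,t')\,dt'+O(\rho^{2+\alpha}),\qquad\frac\eps2\le\tilde u_t\le M.
\end{equation}
By \eqref{shift0}, we can use Lemma \ref{layer} in $\cC_r(X_1,t_1)$ with $E=C\rho^{2-\alpha}$. Then $\sigma E=o(\rho^2)$. If $m=O(\rho^2)$, the last term in \eqref{Vm} is also $o(\rho^2)$ at $y=\sigma r$, because $2/\kappa-\beta(1+3\alpha)>2$.

\smallskip
(i) Take $\tilde u=u$, $t_1<T$ and $\rho^2=|X_1|^2+T-t_1$. By \eqref{key}, $-C\rho^2\le z\le-c\rho^2$ on $\cC_r(X_1,t_1)\cap\{d=\sigma r\}$. Lemma \ref{layer} gives
$$V_{2C\rho^2}(y)\le u(X_1+y\nu(X_1),t_1)\le V_{c\rho^2/2}(y),\qquad0<y\le\sigma r.$$
By \eqref{Vm2}, $u/y$ is comparable to $(y^\kappa+\rho^2)^{-1/(q-p)}$ in this range. For small $y\ge\sigma r$, the same conclusion follows from \eqref{shift}, since $u=U(y)+O(y)$ and $\rho^2\le y^\kappa$. This is \eqref{profile}, because $|X|=|X_1|+O(y)$ and $y^2\le y^\kappa$.

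\smallskip
(ii) Fix a small $\rho$. Suppose that $T_j>T+\rho^2$ for some large $j$, and take $\tilde u=u_j$. By \eqref{key},
$$\tilde z\ge\eps\rho^2/4\qquad\text{on }\cC_r(X_*,T+\rho^2)\cap\{d=\sigma r\}.$$
This contradicts Lemma \ref{layer}(ii) with $m=-\eps\rho^2/8$. Hence $\limsup T_j\le T$.

Along a subsequence, let $T_j\to T'\le T$ and $X_j\to X'$, where $X_j$ is a blow-up point of $u_j$. By \eqref{E1},
$$u_j(X_j+y\nu(X_j),T_j)\ge U(y)-Cy,\qquad0<y\le1/4,$$
with $C$ independent of $j$. By \eqref{contr} and $|u_t|\le M$, the same inequality holds for $u$ at $(X',T')$. So $u(\cdot,T')$ is not Lipschitz near $X'$. This forces $T'=T$ and $X'\in GBUS(u_0)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

(i) To a gradient blow-up point in $B_2(a_i)$, with tangential coordinate $x_i$, we associate a vector of $(\R\times\R^{n-1})^N$. Its $i$-th block is $(1,x_i)$ and its other blocks are zero. Let $\Gamma(\lambda)$ be the convex hull of these vectors for the solution with parameter $\lambda$. By Propositions \ref{local} and \ref{cont}(ii), the sets $\Gamma(\lambda)$ are nonempty, compact and convex. They lie in a fixed closed ball $Z$, and $\Gamma$ has closed graph.

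Let $\zeta_0$ be the vector all of whose blocks are $(1/N,0)$, and let ${\rm Pr}$ be the Euclidean projection onto $\Lambda$. By Kakutani's theorem, the map
$$(\lambda,\zeta)\longmapsto\{{\rm Pr}(\lambda+\zeta_0-\zeta)\}\times\Gamma(\lambda)$$
has a fixed point in $\Lambda\times Z$. Thus $\zeta\in\Gamma(\lambda)$, and $\zeta_0-\zeta$ belongs to the outer normal cone of $\Lambda$ at $\lambda$. Each $B_2(a_i)$ contains at most one blow-up point, so we can write
$$\zeta=(\mu_i,\mu_ix_i)_{i\le N},\qquad\mu_i\ge0,\quad\sum_i\mu_i=1.$$
Whenever $\mu_i>0$, the vector $x_i$ is the coordinate of the blow-up point in $B_2(a_i)$.

Suppose that $\mu_i>1/N$ for some $i$. Then $\mu_j<1/N$ for some $j$. The normal cone condition gives $\tau_i=-1/4$ and $\tau_j=1/4$, contrary to \eqref{where}. Hence all the $\mu_i$ equal $1/N$, and each $B_2(a_i)$ contains a blow-up point.

Suppose next that $x_i\ne0$. The normal cone condition gives $\xi_i=-x_i/|x_i|$. Then $|x_i-\xi_i|>1$, again contrary to \eqref{where}. So $GBUS(u_0)=\{a_1,\dots,a_N\}$.

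We now return to the original variables. The conditions on the size and support of $\varphi$ in \eqref{data} hold if $r_*$ was taken small enough.

\smallskip
(ii) Estimate \eqref{profile} is Proposition \ref{cont}(i). Letting $X\to a_1$ along the normal gives the lower bound in \eqref{rate}. By \eqref{profile}, and since $\nabla u$ is bounded away from the $a_i$, we have $|u-G|\le C(T-t)^{-1/(q-p)}d$ in $\Omega$ for $t$ close to $T$. Lemma \ref{grad} then gives the upper bound.

\smallskip
(iii) The smallness conditions on $\eps$ and $r_*$ involve $G$ only through a bound on its $C^2$ norm. We choose them for the bound $\|G\|_{C^2}+1$. Then Proposition \ref{local} applies to $\tilde u_0=\tilde G+\varphi$, where $\tilde G=\tilde u_0-\varphi$. For $N=1$, it gives finite-time blow-up at exactly one point. \hfill$\square$

\section{APPENDIX. Proof of Lemma \ref{taylor}}

Rescaled interior estimates give $|\nabla w|+|w_t|\le Cy^{-\theta}$ in $\cC_{7/8}$. Let $v$ be a difference quotient of $w$ with small step, either in one of the variables $x_i$ or backward in $t$. It is a bounded solution of $v_t=Lv$, and $|v|\le Cy^{-\theta}$ in $\cC_{3/4}$, uniformly in the step.

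Put $N(\rho)=\sup_{\cC_\rho}|v|$, and let $1/2\le\rho<\rho'\le3/4$. Apply Lemma \ref{lin} to $\pm v$ around the boundary points of $\cC_\rho$, with $r=\rho'-\rho$, $K=N(\rho')$, $\ell\to0$, and $\sigma$ fixed so that $C\sigma\le1/2$. We obtain
$$N(\rho)\le\tfrac12N(\rho')+C(\rho'-\rho)^{-\theta}.$$
The standard iteration lemma \cite[Chapter V, Lemma 3.1]{G} gives $N(1/2)\le C$. Letting the step tend to zero, and repeating the argument on nested cylinders, we see that every derivative of $w$ in $(x,t)$ is bounded in $\cC_{1/2}$ by a constant depending only on $n,p,q$ and its order.

Now write the equation as
$$(p-1)(y^{1+\beta}w_y)_y=y^{1+\beta}\bigl((\omega y)^sw_t-\Delta_xw\bigr).$$
It follows that $y^{1+\beta}w_y$ has a limit as $y\to0$. This limit is zero, since otherwise $w$ would be unbounded. Hence $|w_y|\le Cy$, and the same is true for all the $(x,t)$-derivatives of $w$. Thus $w$ has a smooth trace $\bar w(x,t)$, and each of these derivatives differs from its trace by $O(y^2)$. Integrating the equation twice, we get
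$$w=\bar w+c_1y^\theta\bar w_t-\frac{c_2}{2(n-1)}\,y^2\Delta_x\bar w+O(y^4).$$
Finally, expand $\bar w$ and its derivatives at $(0,0)$. If $p=2$, this gives a polynomial of the form \eqref{Pi} with remainder $O(\rho^3)$ in $\cC_\rho$. If $p>2$, the terms in $t$ and $y^\theta$ are $O(\rho^{2+s})$ and are included in the remainder. \hfill$\square$

\end{document}
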